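# The exact range of the zeta function and heat semigroup formulas for Dixmier traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions, on the ideal and on the state, for a Dixmier trace to be given by the asymptotics of the zeta function or of the heat semigroup. A Marcinkiewicz ideal $M_\psi$ is determined by the growth of zeta functions exactly when $\psi(t^2)=O(\psi(t))$. On every such ideal the zeta function formula holds for suitable states, and we identify all of them. We answer a question of Gayral and Sukochev about exponentiation invariant states, and show that the regular variation which they expected to be necessary is not. We also characterise the Dixmier traces that are zeta function residues. The results hold in semifinite von Neumann algebras.

## 1. Introduction

### 1.1. Background

Dixmier traces are defined through singular values, but in practice they are computed from zeta functions and heat kernels. Building on [Co, CPS], Carey, Rennie, Sedaev and Sukochev [CRSS, Theorems 4.5 and 4.11] proved that a positive operator $T$ satisfies $T^p\in\mathcal L^{(1,\infty)}$ exactly when $\tau(T^{p+s})=O(1/s)$, and that then
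$$\omega\text{-}\lim_{t\to\infty}\frac1{\log t}\,\tau(T^{p+1/\log t})=p\,\tau_\omega(T^p).$$
Their state $\omega$ is invariant under a dilation and under the exponentiations $t\mapsto t^a$. Sukochev and Zanin [SZ] allowed a bounded weight in the formula. Sukochev, Usachev and Zanin [SUZ1] showed that exponentiation invariance alone suffices.

Gayral and Sukochev [GS] extended the formula, and its heat kernel counterpart, to Marcinkiewicz ideals $M_\psi$. They assume an extrapolation property of the ideal, and that
$$\lim_{t\to\infty}\psi(t^a)/\psi(t)\quad\text{exists for every }a>1.\tag{RV}$$
The same hypotheses underlie [GU]. Other later work, such as [SUZ2, TU, PT], is mainly concerned with the smaller weak ideals.

All these conditions are sufficient ones. The introduction of [GS] asks for the exact class of $\psi$ for which the formulas hold for every exponentiation invariant state. Its authors expect both of their hypotheses to be necessary for the zeta formula, though not for the heat formula. We answer that question, and also treat states with no invariance at all.

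### 1.2. Summary of the main results

For an extended limit $\omega$, put $\tau_\omega(T)=\omega\big(\psi(t)^{-1}\int_0^t\mu_s(T)ds\big)$. Given $p\ge1$ and $q,c>0$, we consider the assertions
$$\omega\text{-}\lim_{t\to\infty}\frac{\tau(T^{p+1/\log t})}{\psi(t)}=c\,\tau_\omega(T^p)\quad\text{for all }T\ge0\text{ with }T^p\in M_\psi,\tag{Z}$$
$$\omega\text{-}\lim_{t\to\infty}\frac1{\psi(t)}\int_0^t\tau\big(e^{-(vT)^{-q}}\big)\frac{dv}{v^2}=c\,\tau_\omega(T)\quad\text{for all }0\le T\in M_\psi.\tag{H}$$
Each assertion includes the boundedness, for large $t$, of the function on its left. The *weighted form* of either says that $\tau_\omega$ is a trace and that the formula persists when any bounded $B$ is inserted in the traces on both sides. Two objects govern (Z): the condition
$$\psi(t^2)=O(\psi(t)),\tag{D}$$
and the set
$$R=\{\kappa\ge0:\ p^\kappa\,\Gamma(1+\kappa)=c\}.$$
By strict log-convexity of $\Gamma$, the set $R$ has at most two points.

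**A. Which ideals are described by the growth of the zeta function?** Exactly those satisfying (D), whatever rate of growth is allowed (Theorem 4.4).

**B. For which states does (Z) hold?** Exactly when $\tau_\omega$ is a convex combination of traces that are homogeneous under exponentiation, with degrees in $R$ (Theorem 4.5). Such traces exist, for a suitable $c$, on every ideal satisfying (D). On $\mathcal L^{(1,\infty)}$ we obtain the converse of the theorems of [CRSS, SUZ1].

**C. For which $\psi$ does (Z) hold for all exponentiation invariant states?** Exactly when (D) holds and, for every $a>1$, the local index
$$k_a(t)=\frac{\log\psi(t^a)-\log\psi(t)}{\log a}$$
approaches $R$ in density (Theorem 4.8). The heat formula is then automatic, which answers the question of [GS] (Corollary 5.5). Condition (RV) is not necessary, even after replacing $\psi$ by an equivalent function (Example 4.9).

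**D. Which Dixmier traces are residues, if a different state may be used on the left of (Z)?** This was asked in [SZ], and not all of them are [SUZ2]. Theorem 4.10 characterises them by complete monotonicity.

Section 5 gives exact criteria for (H) on its own. In particular, (H) holds for all exponentiation invariant states when $\psi(t)=\exp((\log t)^\beta)$ with $0<\beta<1/2$, and the exponent $1/2$ is sharp.

The main idea is to read (Z) as a convolution equation for the orbit of $\tau_\omega$ under exponentiation. Question C is thus an analogue, for invariant means, of the Mercerian theorems of Drasin and Shea [BGT, Chapter 5].

## 2. Preliminaries: spaces and functionals

### 2.1. Marcinkiewicz operator spaces

Let $\mathcal N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\mu_s(T)$ be the generalized singular values [FK], and put $\sigma_T(t)=\int_0^t\mu_s(T)ds$. We write $S\prec\prec T$ if $\sigma_S\le\sigma_T$.

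Throughout, $\psi:[0,\infty)\to[0,\infty)$ is concave, with $\psi(0+)=0$ and $\psi(\infty)=\infty$. The ideal $M_\psi$ consists of the $T\in\mathcal N$ with $\sigma_T=O(\psi)$. The choice $\psi(t)=\log(1+t)$ gives $\mathcal L^{(1,\infty)}$. The letter $C$ denotes constants that may change from line to line.

An *extended limit*, or simply a *state*, is a state $\omega$ on $L_\infty(1,\infty)$ that vanishes on functions tending to $0$ at infinity. It applies to any measurable function that is bounded near infinity. For positive operators we have $\sigma_{S+T}(t)\le\sigma_S(t)+\sigma_T(t)\le\sigma_{S+T}(2t)$. Hence $\tau_\omega$ extends to a positive trace on $M_\psi$, a Dixmier trace, provided that
$$\omega\big(\sigma_T(2t)/\psi(t)\big)=\tau_\omega(T),\qquad T\in M_\psi^+.\tag{2.1}$$
See [KSS] for the general theory.

### 2.2. Test operators

We assume that $\mathcal N$ contains mutually orthogonal projections $e_1,e_2,\dots$ of trace $1$. This holds for $B(\mathcal H)$ and for non-atomic algebras with infinite trace. The assumption matters only for necessity, since formulas valid in $\mathcal N\oplus\ell_\infty$ are valid in $\mathcal N$.

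For concave $G\ge0$ with $G(0)=0$, put $T_G=\sum_n(G(n)-G(n-1))e_n$. Then $\sigma_{T_G}$ interpolates $G$ linearly at the integers, so
$$G-G(1)\le\sigma_{T_G}\le G.\tag{2.2}$$

**Lemma 2.1.** *Let $F\ge0$ be nondecreasing on $[1,\infty)$, with $F(t)=O(t^\varepsilon)$ for all $\varepsilon>0$. Extend $F$ by zero to $[0,1)$, and let $\bar F$ be its least concave majorant. Then $\bar F(0+)=0$ and, for every $a>1$,*
$$F(t)\le\bar F(t)\le F(t^a)+o(1).$$

*Proof.* The function $F$ lies below a linear function. It also lies below the affine function $v\mapsto F(t^a)+v\sup_{w\ge t^a}F(w)/w$. Evaluate the latter at $v=t$. ∎

### 2.3. Weights

For zeta functions on $\mathcal L^{(1,\infty)}$, the following reduction is due to [SZ].

**Lemma 2.2.** *Let $\varphi$ be a positive trace on $M_\psi$. Let $f_t$ be continuous increasing convex functions on $[0,\infty)$, measurable in $t$, with $f_t(0)=0$. Suppose that for every $T\in M_\psi^+$ the function $\tau(f_t(T))/\psi(t)$ is bounded near infinity and has $\omega$-limit $\varphi(T)$. Then*
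$$\omega\big(\tau(Bf_t(T))/\psi(t)\big)=\varphi(BT),\qquad B\in\mathcal N.$$

*Proof.* Both sides are positive, hence bounded, linear functionals of $B$. So it suffices to take a projection $B=E$. Jensen's trace inequality $\tau(f_t(ETE))\le\tau(Ef_t(T)E)$ of [FK, BK] shows that the left side is at least $\varphi(ETE)=\varphi(ET)$. The same holds for $1-E$. The sum of these two inequalities is an equality, so each is an equality. ∎

## 3. Invariant states

Write $P^af(t)=f(t^a)$. A state $\omega$ is *exponentiation invariant* if $\omega\circ P^a=\omega$ for all $a>0$. In the variable $x=\log\log t$ the maps $P^a$ become translations.

Assume (D) in this section. Iterating it gives
$$\psi(t^a)\le C(1+a)^C\psi(t),\qquad t\ge1,\ a>0.\tag{3.1}$$
In particular, $\psi$ grows at most like a power of $\log t$.

**Definition 3.1.** A state $\omega$ has *index $\kappa$* if, for all $f\in L_\infty$ and $a>0$,
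$$\omega\Big(\frac{\psi(t^a)}{\psi(t)}f(t^a)\Big)=a^\kappa\,\omega(f).$$

The Matuszewska indices of $\psi\circ\exp$ are
$$\kappa_-=\lim_{a\to\infty}\frac{\log\liminf_t\psi(t^a)/\psi(t)}{\log a},\qquad \kappa_+=\lim_{a\to\infty}\frac{\log\limsup_t\psi(t^a)/\psi(t)}{\log a}.$$
They satisfy $0\le\kappa_-\le\kappa_+<\infty$. Under (RV) they coincide, and the states of that index are precisely the exponentiation invariant ones.

**Proposition 3.2.** *A state of index $\kappa$ exists if and only if $\kappa_-\le\kappa\le\kappa_+$.*

*Proof.* For necessity take $f=1$.

For sufficiency put $w(x)=e^{-\kappa x}\psi(e^{e^x})$ for $x\ge0$. By (3.1), $w(x)\le Cw(y)$ when $|x-y|\le1$. Fix $\varepsilon>0$.

There are arbitrarily large $x_1$ with $w(x_1)<\varepsilon\int_{x_1}^\infty w$. Otherwise $W(x)=\int_x^\infty w$ eventually satisfies $W\asymp w$ and $W'\le-\varepsilon W$. Then $w(x+\ell)\le Ce^{-\varepsilon\ell}w(x)$ for all $\ell\ge0$ and large $x$, so $\kappa_+\le\kappa-\varepsilon$.

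Given $x_1$, there are arbitrarily large $x_2$ with $w(x_2)<\varepsilon\int_{x_1}^{x_2}w$. Otherwise $W(x)=\int_{x_1}^xw$ eventually satisfies $W\asymp w$ and $W'\ge\varepsilon W$, so $\kappa_-\ge\kappa+\varepsilon$.

We may therefore choose $1/\varepsilon<x_1<x_2$ with $w(x_1)+w(x_2)\le2\varepsilon\int_{x_1}^{x_2}w$. The functional
$$f\mapsto\int_{x_1}^{x_2}f(e^{e^x})w(x)\,dx\Big/\int_{x_1}^{x_2}w(x)\,dx$$
satisfies Definition 3.1 up to boundary terms of size $O_a(\varepsilon\|f\|_\infty)$. Take a weak\* cluster point as $\varepsilon\to0$. ∎

For bounded $f\ge0$, define the upper mean
$$\overline m(f)=\lim_{b\to\infty}\limsup_{t\to\infty}\frac1{\log b}\int_t^{t^b}f(v)\frac{dv}{v\log v}.$$
The outer limit exists by subadditivity.

**Lemma 3.3.** *Suppose that $g(x)=f(e^{e^x})$ has variation at most $V$ on every unit interval in $[0,\infty)$. Then $\omega(f)=0$ for all exponentiation invariant $\omega$ if and only if $\overline m(f)=0$.*

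*Proof.* For positive integers $n,\ell$,
$$\frac1{n\ell}\sum_{j=0}^{n\ell-1}g(x+j/n)\le\frac1\ell\int_x^{x+\ell}g+\frac Vn.$$
Hence $\omega(f)\le\overline m(f)$. The value $\overline m(f)$ is attained by a cluster point of averages over suitable intervals $[x_\ell,x_\ell+\ell]$ with $x_\ell,\ell\to\infty$. Such a cluster point is an invariant state. ∎

We shall use the following form of the Choquet–Deny theorem.

**Theorem 3.4** (Deny [De]; see also [RL, Chapter 8]). *Let $\nu$ be a positive Radon measure on $\mathbb R$ with full support. Every continuous $f\ge0$ satisfying $f(x)=\int f(x+y)\,\nu(dy)$ is a nonnegative linear combination of those exponentials $e^{\kappa x}$, $\kappa\in\mathbb R$, for which $\int e^{\kappa y}\nu(dy)=1$.*

## 4. The zeta function on Marcinkiewicz operator spaces

### 4.1. Preliminaries

Assume (D) in this subsection. Let $\mathcal C$ be the cone of continuous nondecreasing functions $F\ge0$ on $[1,\infty)$ with $F=O(\psi)$. For $F\in\mathcal C$ put
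$$\Lambda F(t)=\int_0^\infty e^{-a}F(t^a)\,da,\qquad L_\omega(F)=\omega(F/\psi),\qquad h_F(a)=L_\omega(P^aF).$$
By (3.1), $P^a$ and $\Lambda$ preserve $\mathcal C$, and $h_F$ is nondecreasing with polynomial growth. We write $h_F^\omega$ when the state must be specified, and $h_T$ for $h_{\sigma_T}$. Thus $\tau_\omega(T)=h_T(1)$.

**Lemma 4.1.** *For $T\in M_\psi^+$ we have $\tau(T^{1+1/\log t})=\Lambda\sigma_T(t)+o(\psi(t))$.*

*Proof.* Put $s=1/\log t$, $\mu_v=\mu_v(T)$ and $I(s)=\int_1^\infty v^{-s}\mu_v\,dv$. Substituting $v=t^a$ and integrating by parts gives $I(s)=\Lambda\sigma_T(t)-\sigma_T(1)$. In particular, $I(s)$ and $I(s/2)$ are $O(\psi(t))$.

Integrating the tangent line inequality $\mu_v^{1+s}\ge(1+s)v^{-s}\mu_v-sv^{-1-s}$ gives
$$\int_1^\infty\mu_v^{1+s}dv\ge I(s)-1.$$
Now fix $0<\varepsilon<1/2$. For $v\ge1$ we have $\mu_v\le\sigma_T(v)/v\le C_\varepsilon v^{\varepsilon-1}$. Since $I$ is convex,
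$$\int_1^\infty\mu_v^{1+s}dv\le C_\varepsilon^s\,I((1-\varepsilon)s)\le C_\varepsilon^s\big(I(s)+2\varepsilon I(s/2)\big).$$
The integral over $(0,1)$ is bounded, $C_\varepsilon^s\to1$, and $\varepsilon$ is arbitrary. ∎

**Proposition 4.2.** *For every state $\omega$, every $F\in\mathcal C$ and every $b>0$,*
$$L_\omega(P^b\Lambda F)=\int_0^\infty e^{-a}h_F(ab)\,da.\tag{4.1}$$
*In particular, the left side of* (Z) *equals $L_\omega(P^p\Lambda\sigma_{T^p})=\int_0^\infty e^{-a}h_{T^p}(pa)\,da$.*

*Proof.* Since $P^b$ commutes with $\Lambda$, we may take $b=1$. Put $w_j=e^{-j\delta}-e^{-(j+1)\delta}$ and $G=\sum_{j\ge1}w_jP^{j\delta}F$. After division by $\psi$, this series converges uniformly. Monotonicity of $F$ gives $G\le\Lambda F\le e^\delta G$. So both sides of (4.1) lie between $\sum_{j\ge1}w_jh_F(j\delta)$ and $e^\delta$ times that number. Let $\delta\to0$. The last assertion is Lemma 4.1 for $T^p$, evaluated at $t^p$. ∎

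Exponentiation does not preserve concavity, so we must pass from operators to the whole cone $\mathcal C$. For $F\in\mathcal C$ and $T=T_{\bar F}\in M_\psi^+$, Lemma 2.1 and (2.2) give, for every state,
$$h_F(a)\le h_T(a)\le h_F(a+).\tag{4.2}$$
Thus $h_F=h_T$ outside a countable set.

**Lemma 4.3.** *Let $\Theta$ be either $c^{-1}L_\gamma\circ P^p\Lambda$, with $\gamma$ any state, or $L_\gamma$, with $\gamma$ a convex combination of states that have an index. If $\tau_\omega(T)=\Theta(\sigma_T)$ for all $T\in M_\psi^+$, then $L_\omega=\Theta$ on $\mathcal C$.*

*Proof.* In both cases $a\mapsto\Theta(P^aF)$ is continuous. Also $\Theta(F)=\Theta(\sigma_T)$ for $T=T_{\bar F}$, by (4.1) and (4.2) applied to $\gamma$. Now (4.2) for $\omega$ yields $h_F(1)\le\Theta(F)\le h_F(1+)$.

Applying this to $P^aF$ with $a<1$ gives $\Theta(P^aF)\le h_F(a+)\le h_F(1)\le\Theta(F)$. Let $a\uparrow1$. ∎

### 4.2. The ideals described by zeta functions

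Condition (D) is familiar from extrapolation theory; see [ALM] and compare [GS]. The main point of the next theorem is that no other normalisation can avoid it.

**Theorem 4.4.** *The following are equivalent.*

1. *Condition* (D) *holds.*
2. *$\tau(T^{1+1/\log t})=O(\psi(t))$ for all $T\in M_\psi^+$.*
3. *There is a function $N:(0,1]\to(0,\infty)$ such that a positive $T\in\mathcal N$ lies in $M_\psi$ if and only if $\tau(T^{1+s})=O(N(s))$ as $s\downarrow0$.*

*In that case one may take $N(s)=\psi(e^{1/s})$.*

*Proof.* Lemma 4.1 gives (1)⇒(2). As in [CRSS], Hölder's inequality gives
$$\sigma_T(t^a)\le e^a\max\{1,\tau(T^{1+1/\log t})\}.$$
Taking $a=1$ proves (2)⇒(3), with the stated $N$. Taking $a=2$ and $T=T_\psi$ proves (2)⇒(1).

Assume (3), and put $Z(s)=\tau(T_\psi^{1+s})$. This is finite for all $s>0$. Every positive $T\in\mathcal N$ with $\tau(T^{1+s})\le Z(s)$ on $(0,1]$ lies in $M_\psi$.

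*Step 1.* We claim that $m_n=\inf_{0<s\le1}(n^sZ(s))^{1/(1+s)}$ is $O(\psi(n))$. Otherwise choose $n_k\to\infty$ with $m_{n_k}\ge4^k\psi(n_k)$, and mutually orthogonal projections $E_k$ of trace $n_k$. The bounded operator $T=\sum_{k\ge1}2^{-k}(m_{n_k}/n_k)E_k$ satisfies $\tau(T^{1+s})\le Z(s)$. But $\sigma_T(n_k)\ge2^k\psi(n_k)$, a contradiction.

*Step 2.* Put $\phi(u)=\log\psi(e^u)$. By Step 1, for each $u\ge0$ there is $s=s(u)\in(0,1]$ with
$$Z(s)\le Ce^{(1+s)\phi(u)-su}.$$
Hardy's inequality, together with $\sigma_{T_\psi}\ge\psi/2$ on $[1,\infty)$, gives
$$\int_0^\infty e^{(1+s)\phi(v)-sv}dv\le16Z(s)/s.$$
Put $\theta=\theta(u)=s/(1+s)$ and $d_u(v)=\phi(v)-\phi(u)-\theta(v-u)$. We obtain a constant $A>0$, independent of $u$, such that
$$\int_0^\infty e^{(1+s)d_u(v)}dv\le e^A/s\le e^A/\theta.\tag{4.3}$$
Since $\phi$ increases, the integral over $[v,\infty)$ is at least $e^{(1+s)d_u(v)}/s$. Hence $d_u\le A$. It follows that
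$$\phi^*(v)=\inf_{u\ge0}\big(\phi(u)+A+\theta(u)(v-u)\big)$$
is concave, with $\phi\le\phi^*\le\phi+A$. Let $\eta>0$ be its right derivative.

*Step 3.* Suppose that $\lambda\le\eta\le\lambda+1/\ell$ on an interval of length $\ell$ with midpoint $u$. On this interval,
$$|d_u(v)-(\lambda-\theta)(v-u)|\le A+1.$$
Since $d_u\le A$, we get $|\lambda-\theta|\ell/2\le2A+1$, and then $d_u\ge-3A-2$ on the interval. By (4.3), $\theta\ell\le e^{7A+4}$. Therefore $\lambda\ell<n$ for an integer $n$ depending only on $A$.

Consequently, for any $\lambda>0$, the interval $\{\lambda\le\eta\le2\lambda\}$ has length at most $n^2/\lambda$. Otherwise it contains $n$ consecutive intervals of length $\ell=n/\lambda$. On one of them $\eta$ oscillates by at most $\lambda/n=1/\ell$, which contradicts the preceding bound.

Summing over $\lambda,2\lambda,4\lambda,\dots$ shows that $\{\eta\ge\lambda\}$ has length at most $2n^2/\lambda$. Thus $v\eta(v)\le2n^2$. Hence $\phi(2v)-\phi(v)\le A+2n^2\log2$, which is (D). ∎

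### 4.3. Limits of zeta functions

By Theorem 4.4, the boundedness required in (Z) forces (D).

**Theorem 4.5.** *Assume* (D), *and let $\omega$ be any state. The following are equivalent.*

1. *Formula* (Z) *holds.*
2. *The weighted form of* (Z) *holds.*
3. *For every $F\in\mathcal C$, the function $h_F$ is a linear combination of the powers $a^\kappa$, $\kappa\in R$.*
4. *$\tau_\omega=\sum_{\kappa\in R}\lambda_\kappa\tau_{\omega_\kappa}$ is a convex combination in which each $\omega_\kappa$ that occurs is a state of index $\kappa$.*

*Such states $\omega$ exist if and only if $R$ meets $[\kappa_-,\kappa_+]$.*

*Proof.* (1)⇒(3). By Proposition 4.2 and Lemma 4.3,
$$c\,h_F(a)=\int_0^\infty e^{-b}h_F(pab)\,db,\qquad F\in\mathcal C,\ a>0.$$
In particular $h_F$ is continuous. Apply Theorem 3.4 to $h_F(e^x)$, taking for $\nu$ the image of $c^{-1}e^{-b}db$ under $b\mapsto\log(pb)$. The integral $\int e^{\kappa y}\nu(dy)$ equals $c^{-1}p^\kappa\Gamma(1+\kappa)$ for $\kappa>-1$, and is infinite otherwise. Negative exponents cannot occur, because $h_F$ is bounded near $0$.

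(3)⇒(2). Proposition 4.2 gives (Z). Since $h_T$ is continuous and $2t\le t^a$ eventually for each $a>1$, condition (2.1) holds. Now apply Lemma 2.2 with $f_t(x)=x^{1+1/(p\log t)}$. The implication (2)⇒(1) is trivial.

(3)⇒(4). Write $h_F(a)=\sum_{\kappa\in R}L_\kappa(F)a^\kappa$. The coefficients are unique, so each $L_\kappa$ extends linearly to $\mathcal C-\mathcal C$ and satisfies $L_\kappa\circ P^a=a^\kappa L_\kappa$.

If $F\le G$ then $h_G-h_F\ge0$. Letting $a\to0$ and $a\to\infty$ shows that each of the at most two functionals $L_\kappa$ is positive. The numbers $\lambda_\kappa=L_\kappa(\psi)$ sum to $1$, and $L_\kappa=0$ if $\lambda_\kappa=0$.

Suppose $\lambda_\kappa>0$. As $\psi$ is an order unit of $\psi L_\infty$, the positive extensions of $L_\kappa$ to that space form a nonempty weak\* compact convex set. This set is preserved by the commuting maps $\ell\mapsto a^{-\kappa}\ell\circ P^a$. The Markov–Kakutani theorem gives a common fixed point $\ell$.

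Put $\omega_\kappa(f)=\ell(\psi f)/\lambda_\kappa$. Since $\ell(1)=L_\kappa(1)=0$, this functional vanishes on functions of bounded support. So it is an extended limit, and it has index $\kappa$. Evaluating at $\sigma_T$ gives (4).

(4)⇒(3). Lemma 4.3, with $\gamma=\sum\lambda_\kappa\omega_\kappa$, gives $L_\omega=L_\gamma$ on $\mathcal C$. Hence $h_F(a)=\sum\lambda_\kappa a^\kappa L_{\omega_\kappa}(F)$.

The last assertion follows from Proposition 3.2. ∎

**Corollary 4.6.** *On $\mathcal L^{(1,\infty)}$, formula* (Z) *holds if and only if $c=p$ and $\tau_\omega=\tau_\gamma$ for some exponentiation invariant state $\gamma$.*

### 4.4. Exponentiation invariant states

**Proposition 4.7.** *Assume* (D), *and let $\omega$ be exponentiation invariant. Then* (Z) *holds if and only if $R\ne\varnothing$ and $\omega(\operatorname{dist}(k_a,R))=0$ for every $a>1$.*

*Proof.* Identify $L_\infty$ with the continuous functions on its spectrum, so that $\omega$ becomes a probability measure. "Almost everywhere" refers to this measure. For $F\in\mathcal C$ and $g=F/\psi$, invariance gives
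$$h_F(a)=\omega\big(g\cdot\psi/P^{1/a}\psi\big).\tag{4.4}$$

Assume (Z). Then $R$ is nonempty by Theorem 4.5. Fix $a>1$, and write $\{a^\kappa:\kappa\in R\}=\{\alpha,\beta\}$ with $\alpha\le\beta$. Theorem 4.5(3) gives
$$h_F(a)-(\alpha+\beta)h_F(1)+\alpha\beta\,h_F(1/a)=0.$$
Put
$$\rho=P^a\psi/\psi,\qquad\chi(z)=\alpha+\beta-\alpha\beta/z,\qquad\delta=P^{1/a}\rho-\chi(\rho).$$
By (4.4), $\omega(g\delta)=0$ whenever $\psi g\in\mathcal C-\mathcal C$.

The function $g=\delta$ is itself admissible. Indeed,
$$\psi\delta=\psi^2/P^{1/a}\psi-(\alpha+\beta)\psi+\alpha\beta\,\psi^2/P^a\psi,$$
and if $\psi\le CP^b\psi$, differentiation shows that $\psi^2/P^b\psi+C^2P^b\psi$ is nondecreasing. Hence $\omega(\delta^2)=0$, so $P^{1/a}\rho=\chi(\rho)$ almost everywhere. By invariance,
$$\omega\big(\eta(\chi(\rho))-\eta(\rho)\big)=0\quad\text{for every continuous }\eta:\mathbb R\to\mathbb R.$$

Choose $\eta$ strictly decreasing on $(-\infty,\alpha]$ and on $[\beta,\infty)$, and strictly increasing on $[\alpha,\beta]$. The map $\chi$ is increasing on $(0,\infty)$, and
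$$\chi(z)-z=-(z-\alpha)(z-\beta)/z.$$
So $\eta(\chi(z))>\eta(z)$ for every $z>0$ other than $\alpha$ and $\beta$. Therefore $\rho\in\{\alpha,\beta\}$ almost everywhere, that is, $k_a\in R$ almost everywhere.

For the converse, consider the slopes
$$S(y,z)=\frac{\log P^{e^z}\psi-\log P^{e^y}\psi}{z-y}=P^{e^y}k_{e^{z-y}},\qquad y<z.$$
By the hypothesis and invariance, each lies in $R$ almost everywhere. If $x<y<z$, then $S(x,z)$ is a proper convex combination of $S(x,y)$ and $S(y,z)$. As $R$ has at most two points, these three slopes agree almost everywhere.

Any two intervals lie inside a third, so every slope agrees almost everywhere with $k=S(0,1)$. Now (4.4) reads
$$h_F(a)=\int g\,a^k\,d\omega=\sum_{\kappa\in R}a^\kappa\int_{\{k=\kappa\}}g\,d\omega,$$
and Theorem 4.5 applies. ∎

**Theorem 4.8.** *Formula* (Z), *or equivalently its weighted form, holds for every exponentiation invariant state if and only if* (D) *holds, $R\ne\varnothing$, and*
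$$\overline m\big(\operatorname{dist}(k_a,R)\big)=0\quad\text{for every }a>1.\tag{4.5}$$

*Proof.* Condition (D) is necessary by Theorem 4.4. Under (D), the increasing function $\log\psi(e^{e^x})$ has bounded increments on unit intervals. So Lemma 3.3 applies to $\operatorname{dist}(k_a,R)$. Combine it with Proposition 4.7. ∎

**Example 4.9.** Let $\Phi$ be continuous with $\Phi(0)=0$. On $[n^2,(n+1)^2]$ let it have slope $0$ for even $n$ and slope $1$ for odd $n$. Put $F(t)=\exp\Phi(\log\log t)$ for $t\ge e$, put $F=1$ on $[1,e]$, and let $\psi=\bar F$.

Since $F(t^a)\le aF(t)$ for $a\ge1$, Lemma 2.1 gives $\psi\sim F$, and (D) holds. The distance from $k_a(t)$ to $\{0,1\}$ tends to zero, except when $\log\log t$ lies within $\log a$ of a square. This exceptional set has upper mean zero.

For $p=c=1$ we have $R=\{0,1\}$, because $\Gamma(1)=\Gamma(2)=1$. Thus (Z) holds for every exponentiation invariant state. Nevertheless $\kappa_-=0$ and $\kappa_+=1$. By (2.2), functions defining the same ideal are equivalent up to constants, and so have the same indices. Hence no function satisfying (RV) defines this ideal.

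### 4.5. Which Dixmier traces are residues

**Theorem 4.10.** *Assume* (D), *and let $\omega$ be a state. The following are equivalent.*

1. *There are $c>0$ and a state $\gamma$ such that $\gamma\big(\tau(T^{1+1/\log t})/\psi(t)\big)=c\,\tau_\omega(T)$ for all $T\in M_\psi^+$.*
2. *Whenever $S\prec\prec T$ in $M_\psi^+$, the function $b\mapsto b^{-1}\big(h^\omega_T(1/b)-h^\omega_S(1/b)\big)$ is completely monotone on $(0,\infty)$.*

*Proof.* Under (1), Lemma 4.3 and (4.1) give
$$c\,b^{-1}h_F^\omega(1/b)=\int_0^\infty e^{-ab}h_F^\gamma(a)\,da.$$
Since $h_T^\gamma\ge h_S^\gamma$, this proves (2).

Assume (2). Taking $S=0$ shows that each $h_T$ is continuous. So $h_F=h_{T_{\bar F}}$ for $F\in\mathcal C$, by (4.2). Moreover, $F\le G$ implies $T_{\bar F}\prec\prec T_{\bar G}$. Bernstein's theorem now gives
$$b^{-1}h_F(1/b)=\int_{[0,\infty)}e^{-ab}\,\nu_F(da),$$
where the positive measure $\nu_F$ depends linearly and monotonically on $F$. Letting $b\to\infty$ shows that $\nu_F$ has no atom at $0$.

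By uniqueness of Laplace transforms, $\nu_{P^rF}(E)=r^{-1}\nu_F(rE)$. For $r\ge1$ this dominates $\nu_F(E)$. Differentiating at $r=1$ shows that the distributional derivative of $\nu_F$ on $(0,\infty)$ is positive. Thus $\nu_F$ has a nondecreasing right continuous density $n_F$, and $n_{P^rF}(a)=n_F(ra)$.

The map $F\mapsto n_F(1)$ defines a positive functional on $\mathcal C-\mathcal C$ that vanishes on constants. It is nonzero, since otherwise $n_\psi(r)=n_{P^r\psi}(1)=0$ for all $r$. Any positive extension to $\psi L_\infty$ therefore has the form $c^{-1}L_\gamma$ for a state $\gamma$. Then $h_F^\gamma=c\,n_F$, and (4.1) gives $L_\gamma(\Lambda F)=c\,h_F^\omega(1)$. Lemma 4.1 finishes the proof. ∎

## 5. The heat semigroup formula

### 5.1. Arbitrary states

We no longer assume (D). Write $H_T(t)$ for the integral in (H), and put
$$Q(t)=t\psi(t),\qquad J_T(t)=\tau\big((T-1/t)_+\big)=\sup_{v\ge0}\big(\sigma_T(v)-v/t\big).$$
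The function $J_T$ was used for a similar purpose in [SZ], and the substitution $Q$ appears in [SSZ].

Let $m(dz)=z^{-1}d(e^{-z^{-q}})$. This measure has mass $\Gamma(1+1/q)$, and $\int z^{-1}m(dz)<\infty$. Fubini's theorem gives
$$\int_0^te^{-(vx)^{-q}}\frac{dv}{v^2}=\int_0^\infty(x-z/t)_+\,m(dz),\qquad H_T(t)=\int_0^\infty J_T(t/z)\,m(dz).\tag{5.1}$$

**Lemma 5.1.** *We have $H_T=O(\psi)$ for all $T\in M_\psi^+$ if and only if*
$$\psi(t\psi(t))=O(\psi(t)).\tag{E}$$

*Proof.* We have $H_T(t)\ge m((0,1])\big(\sigma_T(Q(t))-\psi(t)\big)$. Taking $T=T_\psi$ proves necessity.

Under (E), concavity gives $\psi(v)\le C\psi(t)+Cv/t$ for all $v\ge0$ and $t\ge1$. So $\sigma_T(v)\le K\psi(t)+Kv/t$ for some $K\ge1$. Replacing $t$ by $Kt$ gives $J_T(t)\le K^2\psi(t)$. Therefore
$$J_T(t/z)\le K^2\max(1,1/z)\,\psi(t),\qquad t\ge1,\tag{5.2}$$
and the right side is $m$-integrable. ∎

Assume (E), and put $i_T(y)=\omega\big(\sigma_T(yQ(t))/\psi(t)\big)$ for $y>0$. This function is nondecreasing and concave.

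**Lemma 5.2.** *If $i_T$ is constant, then $\omega(H_T/\psi)=\Gamma(1+1/q)\,i_T(1)$. If* (H) *holds for some $c$, then every $i_T$ is constant.*

*Proof.* Put $j_T(z)=\omega\big(J_T(t/z)/\psi(t)\big)$. The functions $z\mapsto J_T(t/z)/\psi(t)$ are convex and satisfy (5.2), so they are equicontinuous on compact subsets of $(0,\infty)$. Hence $\omega(H_T/\psi)=\int j_T\,dm$.

The supremum formula for $J_T$ gives $j_T(z)\ge i_T(y)-yz$. For a reverse bound, let $v_0=\tau(\chi_{(z/t,\infty)}(T))$. Then $J_T(t/z)\le\sigma_T(v_0)$ and $J_T(2t/z)\ge v_0z/(2t)$. By (5.2),
$$v_0\le y(z)Q(t),\qquad y(z)=2K^2z^{-1}\max(1,2/z).$$
Thus $j_T(z)\le i_T(y(z))$. The two bounds imply $j_T(0+)=i_T(\infty)$ and $j_T(\infty)=i_T(0+)$. So one of these monotone functions is constant exactly when the other is, and the constants agree.

Finally, applying (H) to $rT$ shows that $\int j_T(z/r)\,m(dz)$ does not depend on $r>0$. As $j_T$ is continuous and monotone and $m$ has full support, $j_T$ is constant. ∎

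Call a set *lacunary* if it has the form $\bigcup_n[t_n,\,t_n\psi(t_n)]$, where $t_n\ge1$ and $\psi(t_{n+1})\ge2\psi(t_n)\ge2$.

**Theorem 5.3.** *Assume* (E), *and let $c=\Gamma(1+1/q)$. For any state $\omega$, formula* (H) *and its weighted form are each equivalent to the vanishing of $\omega$ on the indicator function of every lacunary set.*

*Proof.* Put $\Delta_T(t)=\big(\sigma_T(Q(t))-\sigma_T(t)\big)/\psi(t)$, and consider the condition
$$\omega(\Delta_T)=0\quad\text{for all }T\in M_\psi^+.\tag{5.3}$$
By Lemma 5.2, (H) implies (5.3). Conversely, (5.3) implies (2.1), and it gives $i_T=\tau_\omega(T)$ on $(0,1]$. Being concave and nondecreasing, $i_T$ is then constant, so (H) holds. The weighted form follows from Lemma 2.2, since the first expression in (5.1) is convex in $x$.

Assume (5.3). Given a lacunary set, put $G(t)=\sum_n\min(t/t_n,2\psi(t_n))$. Concavity of $\psi$ forces $t_{n+1}\ge2t_n$, so $G\le4\psi+2$. For $t\in[t_n,Q(t_n)]$, the $n$th term gives
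$$G(Q(t))-G(t)\ge\psi(t_n)-1\ge\psi(t)/C-1.$$
Applying (5.3) to $T_G$ shows that the set is null.

Conversely, suppose that all lacunary sets are null. Let $\sigma_T\le N\psi$, fix $\varepsilon>0$, and put $A=\{t\ge1:\psi(t)\ge2,\ \Delta_T(t)\ge\varepsilon\}$. If $A$ is unbounded, let $t_1=\min A$ and $t_{n+1}=\min(A\cap[Q(t_n),\infty))$. The intervals $[t_n,Q(t_n)]$ cover $A$ and have disjoint interiors. Therefore
$$N\psi(t_{n+k})\ge\sigma_T(t_{n+k})\ge k\varepsilon\,\psi(t_n).$$
Taking $k\ge2N/\varepsilon$ shows that $A$ is covered by $k$ lacunary sets. So $A$ is null in all cases. As $\Delta_T$ is bounded, $\omega(\Delta_T)\le\varepsilon$, and (5.3) follows. ∎

### 5.2. Exponentiation invariant states

**Theorem 5.4.** *Formula* (H) *holds for every exponentiation invariant state if and only if* (E) *holds, $c=\Gamma(1+1/q)$, and every lacunary set is null for every such state.*

*The last condition holds whenever $\log\psi(t)=O((\log t)^\beta)$ for some $\beta<1/2$. Condition* (E) *itself implies this bound with $\beta=1/2$.*

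*Proof.* Put $u=\log t$ and $\phi(u)=\log\psi(t)$.

*The bound implied by* (E). Condition (E) says that $\phi(u+\phi(u))\le\phi(u)+C$. Along the iteration $u_{n+1}=u_n+\phi(u_n)$, started where $\phi\ge1$, it gives $\phi(u_{n+1})^2-\phi(u_n)^2\le C(u_{n+1}-u_n)$. Summing yields $\phi(u)\le C_0\sqrt u$ for large $u$.

*The criterion.* In view of Lemma 5.1 and Theorem 5.3, only the value of $c$ needs proof. Suppose that (H) holds for all invariant states, and put $\lambda=c/\Gamma(1+1/q)$. Lemma 5.2 gives
$$\omega\big((\sigma_T\circ Q)/\psi\big)=\lambda\,\tau_\omega(T)\tag{5.4}$$
for all such states and all $T\in M_\psi^+$. There are two cases.

Suppose first that $\phi(U_n)^2/U_n\to0$ for some $U_n\to\infty$. Choose $\ell_n\to\infty$ so slowly that $e^{\ell_n}\phi(U_n)^2/U_n\to0$. Then, for large $n$,
$$\int_{e^{-\ell_n}U_n}^{U_n/2}\big(\phi(u+\phi(u))-\phi(u)\big)\frac{du}u\le\frac{e^{\ell_n}}{U_n}\,\phi(U_n)^2\longrightarrow0.$$
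A cluster point of the corresponding averages is an invariant state with $\omega((\psi\circ Q)/\psi)=1$. Taking $T=T_\psi$ in (5.4) gives $\lambda=1$.

Otherwise $\phi(u)\asymp\sqrt u$. Each application of $Q$ then increases $\sqrt{\log t}$ by at least a fixed amount. So (E) gives $\psi(t')\le C\psi(t)$ whenever $t$ is large and $\sqrt{\log t'}\le\sqrt{\log t}+2$.

Fix $K>C_0+2$, and define $t_n$ by $\sqrt{\log t_n}=nK-1$. Let $G$ interpolate $\psi$ linearly at $0,t_1,t_2,\dots$, and put
$$W=\{t:\operatorname{dist}(\sqrt{\log t},K\mathbb Z)\le1\}.$$
On the component of $W$ starting at $t_n$, we have $G\ge\psi/C$ and
$$0\le G(Q(t))-G(t)\le Q(t)\,\psi(t_{n+1})/t_{n+1}\le Ce^{2nK(2+C_0-K)}\longrightarrow0.$$

By Dirichlet's simultaneous approximation theorem, given $a_1,\dots,a_r>0$, there are arbitrarily large $t$ with every $t^{a_i}$ interior to $W$. By compactness, some state satisfies $\omega(P^a\chi_W)=1$ for all $a$. The Markov–Kakutani theorem gives an invariant state with this property. For that state, $\omega((G\circ Q)/\psi)=\omega(G/\psi)>0$. Taking $T=T_G$ in (5.4) again gives $\lambda=1$.

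*The case $0<\beta<1/2$.* View a lacunary set $W$ in the variable $x=\log\log t$. Its intersection with $[k,k+2]$ is covered by $O(e^{\beta k})$ intervals of length $O(e^{-(1-\beta)k})$. Choose an integer $r$ with $r\beta<(r-1)(1-\beta)$.

Suppose that $y_1,\dots,y_r\in[0,1]$ and that all $x+y_i$ lie in $W$ for some $x\in[k,k+1]$. Then $(y_2-y_1,\dots,y_r-y_1)$ belongs to a set of measure
$$O\big(e^{(r\beta-(r-1)(1-\beta))k}\big).$$
These measures are summable in $k$. By the Borel–Cantelli lemma, for almost every $(y_1,\dots,y_n)\in[0,1]^n$ and all sufficiently large $x$, fewer than $r$ of the points $x+y_i$ lie in $W$. Invariance gives $\omega(\chi_W)\le r/n$, and $n$ is arbitrary. ∎

**Remark.** Let $\psi(t)=\exp((\log t)^\beta)$ for large $t$. For $0<\beta<1/2$, Theorem 5.4 gives (H) for all exponentiation invariant states, although (D) and (RV) both fail. For $\beta=1/2$ we have $\psi(Q(t))/\psi(t)\to e^{1/2}$, as in an example of [SSZ]. Then (5.4) would force $\lambda=e^{1/2}$, so no constant works for all invariant states. For $1/2<\beta<1$ even (E) fails. Between the range $\beta<1/2$ and the endpoint, the criterion of Theorem 5.4 is exact but less explicit than (4.5).

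Condition (D) implies both (E) and $\log\psi(t)=O(\log\log t)$. Theorems 4.8, 5.3 and 5.4 therefore answer the question of [GS].

**Corollary 5.5.** *Let $C_\zeta,C_\xi>0$. The equalities*
$$\tau_\omega(BT)=C_\zeta\,\omega\Big(\frac{\tau(BT^{1+1/\log t})}{\psi(t)}\Big)=C_\xi\,\omega\Big(\frac1{\psi(t)}\int_0^t\tau\big(Be^{-(vT)^{-1}}\big)\frac{dv}{v^2}\Big)$$
*hold for all $T\in M_\psi^+$, all $B\in\mathcal N$ and all exponentiation invariant $\omega$ if and only if $C_\xi=1$, condition* (D) *holds, and the set $R=\{\kappa\ge0:C_\zeta\Gamma(1+\kappa)=1\}$ is nonempty and satisfies* (4.5).

## 6. Application to spectral triples

Let $\mathcal D$ be the self-adjoint operator of a semifinite spectral triple. Put $T=(1+\mathcal D^2)^{-1/2}$ and $\zeta(s)=\tau(T^s)$. The preceding results produce a Dixmier integral from a growth estimate on $\zeta$ alone, with no asymptotic expansion.

**Corollary 6.1.** *Let $p\ge1$. Suppose that $\zeta(p+s)$ is finite for $s>0$, tends to infinity as $s\downarrow0$, and satisfies $\zeta(p+s/2)=O(\zeta(p+s))$. Then there is $\psi$ satisfying* (D), *with $\psi(t)\sim\zeta(p+1/\log t)$ and $T^p\in M_\psi$. States having an index exist. For each of them $\tau_\omega(T^p)>0$ and*
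$$\frac{\tau_\omega(BT^p)}{\tau_\omega(T^p)}=\omega\text{-}\lim_{t\to\infty}\frac{\tau(BT^{p+1/\log t})}{\tau(T^{p+1/\log t})},\qquad B\in\mathcal N.$$

*Proof.* Let $F(t)=\zeta(p+1/\log t)$ for $t\ge e$, extended as a constant to $[1,e]$. Then $F$ is nondecreasing and $F(t^2)=O(F(t))$. Convexity of $\zeta$ gives
$$F(t^{1/(1-\varepsilon)})\le F(t)+2\varepsilon F(t^2),\qquad0<\varepsilon<1/2.$$
So $\psi=\bar F$ satisfies $\psi\sim F$ by Lemma 2.1, and (D) holds. Theorem 4.4 gives $T^p\in M_\psi$. Now use Proposition 3.2, and apply the weighted form of (Z) with the weights $B$ and $1$. ∎
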